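\documentclass{autart}
\usepackage{natbib}
\usepackage{amsmath,amssymb,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\real}{\mathbb{R}}
\newcommand{\complex}{\mathbb{C}}
\newcommand{\RHP}{\mathbb{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\Lap}{\mathsf{L}}
\newcommand{\setX}{\mathsf{X}}
\newcommand{\xnet}{\bm{x}}
\newcommand{\unet}{\bm{u}}
\newcommand{\ynet}{\bm{y}}
\newcommand{\znet}{\bm{z}}
\newcommand{\vnet}{\bm{v}}
\newcommand{\pnet}{\bm{p}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bJ}{\mathbf{J}}
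\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\oprocend}{\relax\ifmmode\else\unskip\hfill\fi\hbox{$\bullet$}}
\newcommand{\longthmtitle}[1]{\mbox{}\textup{\textbf{(#1):}}}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\begin{document}

\begin{frontmatter}

\title{Convergence to Nash equilibria over directed networks:\\
reciprocity, minimal order, and the need for tuning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which distributed dynamics can find the Nash equilibrium of a zero-sum game between two networks with directed links. We allow agents to process their gradients with any linear time-invariant system of finite order, in continuous or discrete time. Convergence for all strictly concave-convex games, even those with an arbitrarily small Lipschitz constant, forces a symmetry in the low-frequency response of each network, which we call reciprocity. The saddle-point dynamics of Gharesifard and Cort\'es, EXTRA, NIDS, gradient tracking, and their optimistic variants violate it on every weight-balanced digraph that is not undirected. Each of them thus diverges on some strongly concave-convex quadratic game, whatever its gains. Conversely, a reciprocal integral action with enough consensus gain converges for every strictly concave-convex game, without differentiability or Lipschitz assumptions. Three states per agent and coordinate achieve this on every strongly connected weight-balanced digraph, two do not, and a fourth removes the need for strictness. Finally, no design of any order works on all digraphs with the same gains, although such designs exist when the players are uncoupled or the links are undirected.
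\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

On a network with two-way links, a gradient flow coupled to an integrator of the disagreement between neighbors minimizes sums of convex functions, finds saddle points, tolerates nonsmooth data, and needs no tuning. For optimization, one-way links restrict the admissible gains, but essentially the same algorithms keep working. This paper asks whether that is also true for games. We adopt the setting of \citet{GC:13}, in which one network maximizes and another minimizes a sum of concave-convex functions, each known to only a few agents. Rather than analyze one more algorithm, we determine what any linear time-invariant algorithm must look like in order to converge. The answer separates games from optimization: a symmetry that two-way links provide for free is indispensable, and on a digraph the agents have to synthesize it.

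\textit{Literature review.}
Building on \citep{WE:10}, \citet{GC:13} proved that a distributed saddle-point dynamics converges on undirected graphs for strictly concave-convex games. For weight-balanced digraphs they added a gain, and stated convergence for payoffs with globally Lipschitz gradient. They left open the removal of strictness, differentiability, and the Lipschitz condition. For minimization, convergence on digraphs is established in \citep{GC:14,KCM:15}, and \citet{LCH:21} obtain gain conditions for strongly convex objectives that do not involve global spectral data. Widely used discrete-time methods include EXTRA \citep{SLWY:15}, NIDS \citep{LSY:19}, and gradient tracking \citep{NOS:17}; see the survey \citep{NOR:18}. For games, the convergence results we know of rely on undirected links \citep{Rog:21,MT:23}, on vanishing step sizes \citep{Lou:16}, or on parameters tuned to the modulus of strong monotonicity \citep{MC:20,Kov:22}.

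The description of a distributed algorithm by a transfer function of frequency and Laplacian eigenvalue comes from \citep{SVL:19,VL:22}, where it is used to classify optimization methods. The closest negative results concern consensus: \citet{TBS:23} show that certain high-order consensus laws with fixed gains lose stability as the network grows. Our term reciprocity is borrowed from circuit theory, where a passive network is known to have a symmetric residue at a pole at the origin \citep{AV:73}.

\textit{Statement of contributions.}
Our first contribution is a necessary condition that holds for protocols of every order and every choice of gains (Theorem~\ref{th:necessity}). If the protocols solve all strongly concave-convex quadratic games below some Lipschitz bound, however small, then a matrix describing the low-frequency response of each network must be symmetric. All the standard protocols fail this test on every digraph that is not undirected. In particular, the directed convergence theorem of \citet{GC:13} is false as stated, and we give a counterexample with three agents per network. We also show that, on this example, reducing the step size of a nonreciprocal protocol restores stability only at the price of a convergence time of order $\kappa^{4/3}$, where $\kappa$ is the condition number.

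Our second contribution is the converse (Theorem~\ref{th:sufficiency}). For saddle-point dynamics with an integral compensator, reciprocity is exactly the condition for convergence at large consensus gain. It yields an explicit time-invariant dynamics that converges on every strongly connected weight-balanced digraph for every concave-convex game that has an equilibrium, with a gain that does not depend on the payoffs. For strictly concave-convex games it has three states per agent and coordinate, and we prove that this is the minimum.

Our third contribution is an impossibility theorem (Theorem~\ref{th:universal}). No pair of protocols of finite order works on all digraphs of degree three with the same gains, even for scalar, well-conditioned games with arbitrarily weak coupling.

The negative results concern linear time-invariant protocols with one gradient evaluation per step. They do not rule out time-varying or adaptive gains.

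\textit{Organization.}
Section~\ref{sec:prelim} collects background, and Section~\ref{sec:problem} defines the game and the class of protocols. Section~\ref{sec:necessity} proves that reciprocity is necessary, and Section~\ref{sec:sufficiency} proves the converse. Section~\ref{sec:universal} treats gains that are independent of the topology. Section~\ref{sec:conclusions} lists open questions. Appendix~\ref{sec:appendix} contains two lemmas on polynomials.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\otimes$ for the Kronecker product, $\ones$ for the vector of ones in $\real^n$, and $\Pi=\ones\ones^T/n$. The imaginary unit is $\ii$, and $\RHP=\{s\in\complex \mid \re s>0\}$.

We use Hurwitz's theorem in the following form. Suppose holomorphic functions on a connected open subset of $\complex^k$ converge locally uniformly to a limit that vanishes at a point but not identically. Then all but finitely many of them have a zero in any given neighborhood of that point.

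\subsection{Zero-sum games and monotone operators}

A set-valued map $\mathcal{A}$ is \emph{monotone} if $\langle u-u',x-x'\rangle\ge0$ whenever $u\in\mathcal{A}(x)$ and $u'\in\mathcal{A}(x')$. It is \emph{strictly monotone} if the inequality is strict for $x\ne x'$, and \emph{maximal} if it has no proper monotone extension.

Let $W(x_1,x_2)$ be real valued, concave in $x_1$, and convex in $x_2$. Let $\setX_1,\setX_2$ be nonempty closed convex sets with normal cones $N_{\setX_1},N_{\setX_2}$. The \emph{saddle operator} of $W$ on $\setX_1\times\setX_2$ is
\[
\big(\partial_{x_1}(-W)+N_{\setX_1}\big)\times\big(\partial_{x_2}W+N_{\setX_2}\big).
\]
It is maximal monotone with domain $\setX_1\times\setX_2$, and its zeros are the Nash equilibria of the game in which $x_1$ maximizes $W$ and $x_2$ minimizes it \citep{RTR:70}. Adding up the subgradient inequalities shows that it is strictly monotone when $W$ is strictly concave-convex.

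\begin{lemma}\longthmtitle{Monotone flows \citep{HB:73}}\label{le:brezis}
On a finite-dimensional inner product space, let $\mathcal{A}$ be the sum of a linear monotone map and a maximal monotone map with closed domain. Then $\dot w\in-\mathcal{A}(w)$ has a unique locally absolutely continuous solution on $[0,\infty)$ from each point of the domain. The distance between any two solutions is nonincreasing.
\end{lemma}

\subsection{Graph theory}

A weighted digraph with adjacency matrix $(a_{ij})$ has Laplacian $(\Lap x)_i=\sum_j a_{ij}(x_i-x_j)$. It is \emph{weight-balanced} if $\ones^T\Lap=0$ and \emph{undirected} if $\Lap=\Lap^T$. All digraphs in this paper are strongly connected and weight-balanced. In that case \citep{BCM:09},
\[
\gamma(\Lap)=\min\{x^T\Lap x \mid \|x\|=1,\ \ones^Tx=0\}>0 .
\]
Thus $\Lap$ leaves $\ones^\perp$ invariant, and its restriction to $\ones^\perp$ has spectrum in $\RHP$.

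\section{Problem statement}\label{sec:problem}

Networks $\Sigma_1$ and $\Sigma_2$ have $n\ge2$ agents each and Laplacians $\Lap_1$ and $\Lap_2$. The $i$th agents of the two networks know a concave-convex function $f^i:\real^{d_1}\times\real^{d_2}\to\real$. Network $\Sigma_1$ chooses $x_1\in\setX_1$ to maximize $U=\sum_if^i$, and $\Sigma_2$ chooses $x_2\in\setX_2$ to minimize it.

Agent $i$ of $\Sigma_\ell$ holds an estimate $x_\ell^i$ and observes the estimate of its counterpart. This is the one-to-one engagement of \citep{GC:13}. Restricting to it only strengthens our negative results, and Remark~\ref{re:general} extends the positive one.

Stack the estimates as $\xnet_\ell=(x_\ell^1,\dots,x_\ell^n)$ and $\xnet=(\xnet_1,\xnet_2)$. Let $\FF$ be the saddle operator of
\[
\tilde U(\xnet_1,\xnet_2)=\sum_{i=1}^nf^i(x_1^i,x_2^i)
\]
on $\setX_1^n\times\setX_2^n$. Each agent can evaluate its own block of $\FF$. Define $\bP x=(\ones\otimes x_1,\ones\otimes x_2)$, and let $\CC$ be the range of $\bP$. By the sum rule for subdifferentials, $x\mapsto\bP^T\FF(\bP x)$ is the saddle operator of $U$. Hence
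\begin{equation}\label{eq:nash}
x\text{ is a Nash equilibrium}\iff\FF(\bP x)\cap\CC^\perp\ne\emptyset .
\end{equation}

\subsection{Linear protocols}

A \emph{protocol} is a quadruple $A,B,C,D$ of real matrix polynomials in $\lambda$, of sizes $k\times k$, $k\times1$, $1\times k$, and $1\times1$. We call $k$ its \emph{number of states} and the largest degree its \emph{range}. A network with Laplacian $\Lap$ runs, for each coordinate of its strategy,
\begin{equation}\label{eq:protocol}
\dot\xi=A(\Lap)\xi-B(\Lap)u,\qquad x=C(\Lap)\xi-D(\Lap)u .
\end{equation}
Here $A(\Lap)=\sum_jA_j\otimes\Lap^j$, and likewise for $B,C,D$. The vectors $x,u\in\real^n$ collect that coordinate of the estimates and of $\unet\in\FF(\xnet)$. The initial state is prescribed independently of the game. In discrete time, $\dot\xi$ stands for $\xi(t+1)-\xi(t)$. The two networks may use different protocols, and the coefficients may be tuned to the graphs unless we say otherwise.

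The \emph{transfer function} of the protocol is
\[
g(s,\lambda)=C(\lambda)(sI-A(\lambda))^{-1}B(\lambda)+D(\lambda).
\]
We can write $g=p/q$ with $p,q$ coprime real polynomials and $q$ monic in $s$. The transfer matrix of \eqref{eq:protocol} from $-u$ to $x$ is $G(s)=g(s,\Lap)$. It commutes with $\Pi$, so
\[
G(s)=g(s,0)\Pi+G^\perp(s),\quad G^\perp=(I-\Pi)G(I-\Pi).
\]
Put $\varphi(s)=1/g(s,0)$. We say that the protocol is \emph{exact} on $\Lap$ if, near $s=0$,
\begin{equation}\label{eq:exact}
\varphi(s)=ms+O(s^2),\qquad G^\perp(s)=s\Gamma+O(s^2),
\end{equation}
with $m>0$. The real matrix $\Gamma$ is its \emph{compliance}, and the protocol is \emph{reciprocal} on $\Lap$ if $\Gamma=\Gamma^T$.

When $G^\perp$ is stable, $-\Gamma_{ij}$ is the steady deviation from the average at agent $i$ caused by a unit drift in the gradient of agent $j$. Reciprocity says that $j$ affects $i$ as $i$ affects $j$.

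\begin{remark}\longthmtitle{Standard protocols}\label{re:standard}
{\rm The dynamics of \citet{GC:13} is
\begin{equation}\label{eq:GC}
\dot x=-\alpha\Lap x-\Lap z-u,\qquad\dot z=\Lap x .
\end{equation}
Table~\ref{tab:protocols} lists its transfer function, that of \citep{KCM:15}, and those of EXTRA, NIDS, and gradient tracking with mixing matrix $I-\Lap$ and step size $\eta$. All are exact for positive gains. Replacing $u(t)$ by the optimistic gradient $2u(t)-u(t-1)$ multiplies $g$ by $(1+2s)/(1+s)$, which changes neither $m$ nor $\Gamma$.} \oprocend
\end{remark}

\begin{table}[htb]
\centering
\caption{Standard protocols. On $\ones^\perp$, the compliance is the last column evaluated at $\lambda=\Lap$.}\label{tab:protocols}
\begin{tabular}{lcc}
\hline
Protocol & $g(s,\lambda)$ & Compliance\\
\hline
\eqref{eq:GC} & $\frac{s}{s^2+\alpha\lambda s+\lambda^2}$ & $1/\lambda^2$\\
Kia et al. & $\frac{\alpha s}{s^2+\beta\lambda s+\alpha\beta\lambda}$ & $1/(\beta\lambda)$\\
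EXTRA & $\frac{\eta s}{s^2+\lambda s+\lambda/2}$ & $2\eta/\lambda$\\
NIDS & $\frac{\eta(1-\lambda/2)s}{s^2+\lambda s+\lambda/2}$ & $2\eta/\lambda-\eta$\\
Gradient tracking & $\frac{\eta s}{(s+\lambda)^2}$ & $\eta/\lambda^2$\\
\hline
\end{tabular}
\end{table}

\subsection{Quadratic games}

Our negative results only use unconstrained games with
\begin{equation}\label{eq:quadratic}
f^i=-\frac a2\|x_1\|^2+x_2^TE_ix_1+\frac c2\|x_2\|^2+\text{linear terms},
\end{equation}
where $a,c>0$. These are strongly concave-convex. Here $\FF(\xnet)=\bJ\xnet+\bm e$, where $\bm e$ collects the linear terms and $\bJ$ acts on $(x_1^i,x_2^i)$ by
\[
J_i=\begin{pmatrix}aI&-E_i^T\\E_i&cI\end{pmatrix}.
\]
We let $\QQ(K)$ be the set of such games with $d_1=d_2=2$ and $\|J_i\|\le K$ for all $i$.

Two protocols \emph{solve} the game \eqref{eq:quadratic} if, for every $\bm e$, the closed loop is well posed and $\xnet(t)\to\bP x^*$, where $x^*$ is the Nash equilibrium. Define
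\[
\bG=\diag(G_1\otimes I_{d_1},G_2\otimes I_{d_2}),\qquad\bH=(I+\bG\bJ)^{-1}\bG .
\]
If $\bH$ has a pole in $\RHP$, then the estimates diverge exponentially for almost every $\bm e$. In discrete time this holds because $|1+s|>1$ on $\RHP$. We then say that the protocols \emph{diverge} on the game.

\begin{lemma}\longthmtitle{Frequency-domain tests}\label{le:tests}
\begin{enumerate}
\item If the protocols solve the game, then $\bH$ has no pole in $\RHP$, and $\bH(s)\to\bP(\bP^T\bJ\bP)^{-1}\bP^T$ as $s\downarrow0$.
\item If $\bG$ is holomorphic at $s_0$ and $I+\bG(s_0)\bJ$ is singular, then $s_0$ is a pole of $\bH$.
\end{enumerate}
\end{lemma}
\begin{pf*}{Proof.}
Subtract from $\xnet$ the trajectory obtained for $\bm e=0$. The difference has Laplace transform $-\bH(s)\bm e/s$, and it converges to $-\bP(\bP^T\bJ\bP)^{-1}\bP^T\bm e$. Its transform is therefore holomorphic on $\RHP$, and the final value theorem gives the limit in (i). In discrete time, use the $z$-transform with $z=1+s$. Statement (ii) follows from $(I-\bH\bJ)(I+\bG\bJ)=I$. \qed
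\end{pf*}

\section{Necessity of reciprocity}\label{sec:necessity}

Near a weakly damped equilibrium, the average estimate oscillates slowly. The disagreement that this motion creates is fed back through the differences between the local payoffs, and it changes the effective inertia of each player. The next proof shows that, without reciprocity, the inertia is not symmetric and the oscillation can grow.

\begin{theorem}\longthmtitle{Reciprocity is necessary}\label{th:necessity}
Fix $\Lap_1,\Lap_2$, two protocols, and any $K>0$.
\begin{enumerate}
\item If the protocols solve every game in $\QQ(K)$, then both are exact and reciprocal.
\item If both are exact and one of them is not reciprocal, then they diverge on some game in $\QQ(K)$.
\end{enumerate}
\end{theorem}
\begin{pf*}{Proof.}
We begin with (ii). Assume $\Gamma_2\ne\Gamma_2^T$. The other case follows by exchanging the roles of the networks and transposing the $E_i$.

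Let $\bG^\perp$ and $\bm\Gamma$ be built from $G_\ell^\perp$ and $\Gamma_\ell$ in the same way as $\bG$ is from $G_\ell$. Put $\Phi=\diag(\varphi_1I_2,\varphi_2I_2)$. For small $s$, define
\[
\Psi(s)=\Phi(s)+\tfrac1n\bP^T\bJ\big(I+\bG^\perp(s)\bJ\big)^{-1}\bP .
\]
We have $\bG=\frac1n\bP\Phi^{-1}\bP^T+\bG^\perp$. So if $s\ne0$ is small and $\Psi(s)\bar x=0$ with $\bar x\ne0$, then $(I+\bG^\perp\bJ)^{-1}\bP\bar x$ is a nonzero vector in the kernel of $I+\bG\bJ$. By Lemma~\ref{le:tests}(ii), it is enough to find a game for which $\det\Psi$ has a small zero in $\RHP$.

By \eqref{eq:exact}, uniformly over bounded $\bJ$,
\begin{align}\label{eq:Psi}
\Psi(s)={}&s\diag(m_1I_2,m_2I_2)+\tfrac1n\bP^T\bJ\bP\nonumber\\
&-\tfrac sn\bP^T\bJ\bm\Gamma\bJ\bP+O(s^2).
\end{align}
Since $\Gamma_2=(I-\Pi)\Gamma_2(I-\Pi)$ is not symmetric, there are $y,y'\in\ones^\perp$ with $y^T\Gamma_2y'\ne y'^T\Gamma_2y$. Take, for now, $a=c=0$ and
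\[
E_i=E_i^0+\tau\bar E,\qquad E_i^0=\delta\begin{pmatrix}y_i&y_i'\\0&0\end{pmatrix},
\]
with $\delta,\tau>0$ and $\bar E$ to be chosen. Note that $\sum_iE_i^0=0$. By \eqref{eq:Psi}, as $\tau\to0$ and locally uniformly in $S$,
\begin{equation}\label{eq:limit}
\frac1\tau\Psi(\tau S)\to\begin{pmatrix}SM_1&-\bar E^T\\\bar E&SM_2\end{pmatrix},
\end{equation}
where
\begin{align*}
M_1&=m_1I+\tfrac1n\sum_{i,j}(\Gamma_2)_{ij}(E_i^0)^TE_j^0\\
&=m_1I+\frac{\delta^2}n\begin{pmatrix}y^T\Gamma_2y&y^T\Gamma_2y'\\y'^T\Gamma_2y&y'^T\Gamma_2y'\end{pmatrix},\\
M_2&=m_2I+\tfrac1n\sum_{i,j}(\Gamma_1)_{ij}E_i^0(E_j^0)^T .
\end{align*}
The matrix $M_1$ is not symmetric, while $M_2$ is diagonal.

Fix $\delta$ so small that $\|E_i^0\|<K$ for all $i$, and that $M_2$ and $N=(M_1+M_1^T)/2$ are positive definite. Set $\bar E=M_2^{1/2}N^{1/2}$. By Schur's formula, the determinant of the limit in \eqref{eq:limit} is
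\[
\det M_2\,\det(S^2M_1+N).
\]
Now $N^{-1/2}M_1N^{-1/2}$ is the identity plus a nonzero skew-symmetric matrix, so its eigenvalues are $1\pm\ii\rho$ with $\rho\ne0$. The determinant thus vanishes when $S^2=-1/(1+\ii\rho)$. This number is not real, so one of its square roots lies in $\RHP$.

By Hurwitz's theorem, $\det\Psi$ has a small zero in $\RHP$ for a sufficiently small $\tau$. By the same theorem, this zero persists when $a=c>0$ is small enough. The resulting game is in $\QQ(K)$, which proves (ii).

To prove (i), it remains to show that both protocols are exact. Take $E_i=0$ and $a=c$ small. Lemma~\ref{le:tests}(i) gives $(I+aG_\ell)^{-1}G_\ell\to\Pi/a$ as $s\downarrow0$. Hence $G_\ell^\perp\to0$ and $\varphi_\ell\to0$. Being rational, these functions are holomorphic at $0$. Write $\varphi_\ell=m_\ell s^{k_\ell}(1+O(s))$ with $m_\ell\ne0$ and $k_\ell\ge1$.

Next take $E_i=bI$ with $b>0$ small. On $\CC$, the off-diagonal blocks of $\bH$ are $\pm bI/\Delta$, where
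\begin{equation}\label{eq:Delta}
\Delta=(\varphi_1+a)(\varphi_2+c)+b^2 .
\end{equation}
For $a=c=0$, the small zeros of $\Delta$ are asymptotic, as $b\to0$, to the roots of $m_1m_2s^{k_1+k_2}=-b^2$. If $k_1+k_2\ge3$, one of these roots is in $\RHP$. The corresponding zero of $\Delta$ persists for small $a=c>0$, contradicting Lemma~\ref{le:tests}(i). So $k_1=k_2=1$.

Finally, for $E_i=0$ and small $a=c$, the matrix $\bH$ has poles asymptotic to $-a/m_\ell$. Therefore $m_\ell>0$. \qed
\end{pf*}

\begin{corollary}\longthmtitle{The standard protocols fail on every digraph}\label{co:standard}
Suppose that one of $\Lap_1,\Lap_2$ is not symmetric. Let each network use any protocol of Remark~\ref{re:standard}, with any positive gains, with or without optimism. Then, for every $K>0$, the protocols diverge on some game in $\QQ(K)$.
\end{corollary}
\begin{pf*}{Proof.}
We work on $\ones^\perp$. By Table~\ref{tab:protocols}, reciprocity means that $\Lap^{-1}$ or $\Lap^{-2}$ is symmetric. In the first case $\Lap$ is symmetric. In the second, each eigenvalue $\lambda\in\RHP$ of $\Lap$ has $\lambda^2$ real, so $\lambda>0$ and $\Lap^2$ is positive definite. Then $\Lap$ is the unique square root of $\Lap^2$ with spectrum in $\RHP$, and is again symmetric. Theorem~\ref{th:necessity}(ii) now applies. \qed
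\end{pf*}

The mechanism can be checked by hand on the smallest digraph.

\begin{example}\longthmtitle{The directed triangle}\label{ex:triangle}
{\rm Let $n=3$ and $(\Lap_\ell x)_j=x_j-x_{j+1}$, with indices modulo $3$. Let both networks use the same exact protocol. In \eqref{eq:quadratic}, take $a=c=\mu$ and
\[
E_j=\tau I+\delta\begin{pmatrix}\cos(2\pi j/3)&\sin(2\pi j/3)\\\sin(2\pi j/3)&-\cos(2\pi j/3)\end{pmatrix}.
\]
Put $\omega=e^{2\pi\ii/3}$, $\lambda=1-\omega$, $h=\mu+\ii\tau$, and $v=(1,\ii)^T$. Then
\[
E_jv=\tau v+\delta\omega^j\bar v,\qquad E_j\bar v=\tau\bar v+\delta\omega^{-j}v .
\]
Consider vectors of the form $x_1^j=\beta v+\beta'\omega^j\bar v$ and $x_2^j=-\ii x_1^j$. They lie in the kernel of $I+\bG\bJ$ when
\begin{align*}
\beta+g(s,0)(h\beta+\ii\delta\beta')&=0,\\
\beta'+g(s,\lambda)(h\beta'+\ii\delta\beta)&=0 .
\end{align*}
Hence every small nonzero root of
\begin{equation}\label{eq:triangle}
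\varphi(s)+h+\frac{\delta^2g(s,\lambda)}{1+hg(s,\lambda)}=0
\end{equation}
is a pole of $\bH$.

For the dynamics \eqref{eq:GC} we have $\lambda^2=3e^{-\ii\pi/3}$. With $\delta=\sqrt3$, equation \eqref{eq:triangle} has the root
\[
s=-he^{-\ii\pi/6}/\sqrt3+O(h^2).
\]
Choosing $\mu=\varepsilon$ and $\tau=-4\varepsilon$ gives
\[
\re s=\big(2/\sqrt3-1/2\big)\varepsilon+O(\varepsilon^2).
\]
So for every $\alpha$ the equilibrium is unstable once $\varepsilon$ is small, although $\|J_j\|\le2$ and
\[
U=3\varepsilon\big(-\tfrac12\|x_1\|^2-4x_2^Tx_1+\tfrac12\|x_2\|^2\big)
\]
is strongly concave-convex.} \oprocend
\end{example}

\begin{remark}\longthmtitle{The directed theorem of \citet{GC:13}}
{\rm Take $\setX_1,\setX_2$ to be balls around the origin. Example~\ref{ex:triangle} then satisfies the hypotheses of Theorem~5.2 in the arXiv version of that paper, and contradicts its conclusion. The proof there uses the identity $\bL_1\znet_1^*=\nabla_{\xnet_1}\tilde U(\xnet_1^*,\xnet_2)$, which is valid only with $\xnet_2^*$ in place of $\xnet_2$. The discrepancy is the coupling between the players. The result for undirected graphs and the optimization result of \citep{GC:14} are not affected.} \oprocend
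\end{remark}

If a lower bound on $a$ and $c$ is known, one may try to stabilize a nonreciprocal protocol by reducing its step size, that is, by replacing $g$ with $\eta g$. This has a cost.

\begin{proposition}\longthmtitle{Cost of a small step size}\label{prop:cost}
On the directed triangle, let both networks use $\eta g$, where $g$ is exact and not reciprocal. There are $\eta_0,\nu>0$ such that, for each $\eta\in(0,\eta_0]$, the protocols diverge on a game in $\QQ(1)$ with $a=c=\nu\eta^3$.

Consequently, suppose that $\eta\le\eta_0$ solves all games in $\QQ(1)$ with $a,c\ge1/\kappa$, where $\kappa\ge1$. Then $\eta=O(\kappa^{-1/3})$, and on one of these games $\bH$ has a pole of modulus $O(\kappa^{-4/3})$.
\end{proposition}
\begin{pf*}{Proof.}
Write $\varphi=ms+m's^2+O(s^3)$ with $m'$ real, and $g(s,\lambda)=\chi s+O(s^2)$. The compliance is a normal matrix with eigenvalues $0,\chi,\bar\chi$, so $\im\chi\ne0$.

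In \eqref{eq:triangle}, replace $g$ by $\eta g$ and set $\delta=1/2$, $h=\nu\eta^3+\ii\vartheta\eta$, and $s=\eta^2\sigma$. The equation becomes
\[
m\sigma+\ii\vartheta+\eta^2\big(m'\sigma^2+\nu+\chi\sigma/4\big)+O(\eta^4)=0 .
\]
It has a root $\sigma=-\ii\vartheta/m+\eta^2\sigma_1+O(\eta^4)$ with
\[
m\re\sigma_1=\frac{m'\vartheta^2}{m^2}-\frac{\vartheta\im\chi}{4m}-\nu .
\]
This is positive if $\vartheta$ is small with the sign of $-\im\chi$, and $\nu>0$ is then chosen small enough. The first claim follows.

It forces $\nu\eta^3<1/\kappa$. The game with $E_j=0$ and $a=c=1/\kappa$ has a pole asymptotic to $-\eta/(m\kappa)$, which gives the second claim. \qed
\end{pf*}

For comparison, the centralized optimistic gradient method needs $O(\kappa)$ iterations per digit of accuracy. The exponent $4/3$ also appears in the upper bound of \citet{MC:20} for a related extragradient scheme.

Each protocol in Table~\ref{tab:protocols} has two states. We show next that no other design of this order can do better.

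\begin{corollary}\longthmtitle{Two states are not enough}\label{co:two}
For every $r\ge1$ there is a digraph with unit weights and degree three with the following property. If $\Sigma_1$ has this topology and uses a protocol with at most two states and range at most $r$, then, for every $K>0$, some game in $\QQ(K)$ is not solved. This holds whatever the topology and protocol of $\Sigma_2$.
\end{corollary}
\begin{pf*}{Proof.}
Let $N=10r+1$. On $\mathbb{Z}_N^2$, join $(j,k)$ to $(j+1,k)$ and to $(j,k\pm1)$. The eigenvalues of the Laplacian are
\[
3-e^{2\pi\ii j/N}-2\cos(2\pi k/N).
\]
Since $N$ is odd, they lie on $N$ distinct horizontal lines, with $5r+1$ distinct points on each.

Suppose that all games in $\QQ(K)$ are solved. By Theorem~\ref{th:necessity}, the protocol of $\Sigma_1$ is exact and reciprocal. Write $p=\sum_jp_j(\lambda)s^j$ and $q=\sum_jq_j(\lambda)s^j$. We have $\deg_sp\le\deg_sq\le2$, $\deg p_j\le3r$, and $\deg q_j\le2r$.

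By exactness, $p_0$ vanishes at every nonzero eigenvalue. So $p_0\equiv0$ and, by coprimality, $q_0\not\equiv0$. If $\lambda$ is a nonzero eigenvalue with $q_0(\lambda)\ne0$, then $p_1(\lambda)/q_0(\lambda)$ is an eigenvalue of $\Gamma_1$, and hence is real.

It follows that $\im\big(p_1(\lambda)\overline{q_0(\lambda)}\big)$ vanishes on the whole spectrum. This is a polynomial of degree at most $5r$ in $(\re\lambda,\im\lambda)$. It therefore vanishes on the $N$ lines, and so identically. The rational function $p_1/q_0$ is thus real valued, hence constant.

Finally, $g(s,0)$ has a pole at $s=0$, so $q_0(0)=0$ and therefore $p_1(0)=0$. But then $g(s,0)=p_2(0)s^2/q(s,0)$ with $\deg q(\cdot,0)\le2$, which has no pole at $s=0$. This is a contradiction. \qed
\end{pf*}

\section{Distributed convergence with reciprocal protocols}\label{sec:sufficiency}

We now prove the converse, in continuous time. An \emph{integral compensator} on $\Lap$ is a system of the form \eqref{eq:protocol}, started at rest, whose transfer matrix $Y(s)$ satisfies $Y(s)\ones=0$ and
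\begin{equation}\label{eq:compensator}
Y(s)=R/s+Y^{\mathrm{st}}(s).
\end{equation}
Here $Y^{\mathrm{st}}$ is proper with all poles in the open left half-plane, and $x^TRx>0$ for all nonzero $x\in\ones^\perp$. We call $R$ the \emph{residue}.

Let $\ynet_\ell$ be the response of such a compensator on $\Lap_\ell$ to the input $\xnet_\ell$. Put $\bL=\diag(\Lap_1\otimes I_{d_1},\Lap_2\otimes I_{d_2})$, and consider
\begin{subequations}\label{eq:dynamics}
\begin{align}
\dot\xnet+\alpha\bL\xnet+\ynet+\theta(\xnet-\vnet)&\in-\FF(\xnet),\\
\dot\vnet&=\xnet-\vnet,
\end{align}
\end{subequations}
with $\xnet(0)\in\setX_1^n\times\setX_2^n$ and $\theta\in\{0,1\}$. When $\theta=0$, the variable $\vnet$ is omitted. Its role is to damp the oscillations of games that are not strictly concave-convex, a device used in various forms in \citep{RG:17,YHYF:20,GP:23}. The dynamics \eqref{eq:GC} is the case $\theta=0$, $Y=\Lap^2/s$.

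\begin{theorem}\longthmtitle{Exact condition for convergence}\label{th:sufficiency}
Let the two networks use integral compensators with residues $R_1$ and $R_2$.
\begin{enumerate}
\item Suppose $R_1$ and $R_2$ are symmetric. There is $\alpha^*$, depending only on the Laplacians and the compensators, such that the following holds for all $\alpha>\alpha^*$. Let the $f^i$ be concave-convex and the $\setX_\ell$ closed and convex. Assume that a Nash equilibrium exists, and that $\theta=1$ or $U$ is strictly concave-convex. Then \eqref{eq:dynamics} has a unique solution from each initial condition, and $\xnet(t)\to\bP x^*$ for a Nash equilibrium $x^*$.
\item Suppose $R_1$ or $R_2$ is not symmetric. Then, for every $\alpha$, $\theta$, and $K>0$, the dynamics diverges on some game in $\QQ(K)$.
\end{enumerate}
\end{theorem}
\begin{pf*}{Proof.}
Each network runs a protocol with
\[
G(s)=\Big(sI+\alpha\Lap+Y(s)+\frac{\theta s}{s+1}I\Big)^{-1}.
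\]
It is exact with $m=1+\theta$, and its compliance on $\ones^\perp$ is $R^{-1}$. So (ii) follows from Theorem~\ref{th:necessity}(ii).

For (i), let $\tilde\xnet$ be the orthogonal projection of $\xnet$ onto $\CC^\perp$, and let $\bR=\diag(R_1\otimes I_{d_1},R_2\otimes I_{d_2})$. The compensators start at rest, so $\ynet$ depends only on their transfer matrices. These commute with $\Pi$ and annihilate $\ones$. We may therefore write
\begin{equation}\label{eq:realization}
\dot\zeta=\tilde\xnet,\quad\dot\psi=\hat A\psi+\hat B\tilde\xnet,\quad\ynet=\bR\zeta+\hat C\psi+\hat D\tilde\xnet,
\end{equation}
where $\zeta\in\CC^\perp$, $\hat A$ is Hurwitz, and $\hat C,\hat D$ take values in $\CC^\perp$.

Let $Z$ be the positive definite solution of $\hat A^TZ+Z\hat A=-2I$. On the states $w=(\xnet,\zeta,\psi,\vnet)$, use the inner product whose norm is
\[
|w|^2=\|\xnet\|^2+\zeta^T\bR\zeta+\psi^TZ\psi+\theta\|\vnet\|^2 .
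\]
The closed loop has the form $\dot w\in-\mathcal{M}w-(\FF(\xnet),0,0,0)$ with $\mathcal{M}$ linear. In $\langle w,\mathcal{M}w\rangle$, the terms $\tilde\xnet^T\bR\zeta$ and $-\zeta^T\bR\tilde\xnet$ cancel because $\bR$ is symmetric. What remains is
\begin{align}\label{eq:dissipation}
\langle w,\mathcal{M}w\rangle={}&\alpha\xnet^T\bL\xnet+\tilde\xnet^T(\hat C\psi+\hat D\tilde\xnet)\nonumber\\
&-\psi^TZ(\hat A\psi+\hat B\tilde\xnet)+\theta\|\xnet-\vnet\|^2 .
\end{align}
We have $-\psi^TZ\hat A\psi=\|\psi\|^2$ and $\xnet^T\bL\xnet\ge\gamma\|\tilde\xnet\|^2$, where $\gamma=\min_\ell\gamma(\Lap_\ell)$. Hence, for each $\alpha$ above some $\alpha^*$, there is $\epsilon>0$ with
\begin{equation}\label{eq:coercive}
\langle w,\mathcal{M}w\rangle\ge\epsilon\big(\|\tilde\xnet\|^2+\|\psi\|^2\big)+\theta\|\xnet-\vnet\|^2 .
\end{equation}
Thus $\mathcal{M}$ is monotone, and Lemma~\ref{le:brezis} applies.

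The equilibria are the states with $\xnet=\vnet\in\CC$, $\psi=0$, and $-\bR\zeta\in\FF(\xnet)$. Since $\bR$ maps $\CC^\perp$ onto itself, \eqref{eq:nash} shows that their first components are exactly the points $\bP x$ with $x$ a Nash equilibrium.

Fix an equilibrium $w^*$, and put $\unet^*=-\bR\zeta^*$. Along any solution, let $\unet(t)\in\FF(\xnet(t))$ be the selected element. By \eqref{eq:coercive}, for almost all $t$,
\begin{align}\label{eq:lyapunov}
\frac12\frac{d}{dt}|w-w^*|^2\le{}&-\epsilon\big(\|\tilde\xnet\|^2+\|\psi\|^2\big)-\theta\|\xnet-\vnet\|^2\nonumber\\
&-(\unet-\unet^*)^T(\xnet-\xnet^*),
\end{align}
and every term on the right is nonpositive. So each solution is bounded. Its limit set is nonempty and, by continuity of the flow, forward invariant. Moreover, $|w-w^*|$ is constant on it. Along a solution in the limit set, every term on the right of \eqref{eq:lyapunov} must then vanish.

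If $\theta=1$, such a solution has $\tilde\xnet=0$, $\psi=0$, and $\xnet=\vnet$. Hence $\dot\zeta=0$ and $\dot\vnet=0$, so it is an equilibrium $w^\infty$. The distance from the original solution to $w^\infty$ is nonincreasing and has lower limit zero. Therefore $w(t)\to w^\infty$.

If $\theta=0$ and $U$ is strictly concave-convex, such a solution has $\xnet=\bP x$ and
\[
(\bP^T\unet-\bP^T\unet^*)^T(x-x^*)=0 .
\]
The saddle operator of $U$ is strictly monotone, so $x=x^*$. Every limit point of the original solution thus has first component $\bP x^*$. \qed
\end{pf*}

It remains to build a symmetric residue out of one-way links. The idea is to integrate the output of a dynamic consensus filter \citep{SOM:05}, instead of $\Lap x$. The static gain of this filter is $I-\Pi$ on every digraph.

\begin{corollary}\longthmtitle{Three states suffice}\label{co:three}
Let $\alpha>1/\gamma^2$, where $\gamma=\min_\ell\gamma(\Lap_\ell)$. Consider
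\begin{subequations}\label{eq:three}
\begin{align}
\dot\xnet+\alpha\bL\xnet+\znet+\theta(\xnet-\vnet)&\in-\FF(\xnet),\\
\dot\znet&=\pnet,\\
\dot\pnet&=\bL(\xnet-\pnet),
\end{align}
\end{subequations}
with $\znet(0)=\pnet(0)=0$, and with $\dot\vnet=\xnet-\vnet$ if $\theta=1$. Under the assumptions on the game in Theorem~\ref{th:sufficiency}(i), all states are bounded and $\xnet(t)\to\bP x^*$ for a Nash equilibrium $x^*$.
\end{corollary}
\begin{pf*}{Proof.}
The compensator has transfer matrix
\[
Y(s)=\frac1s\Lap(sI+\Lap)^{-1}=\Big(\frac1sI-(sI+\Lap)^{-1}\Big)(I-\Pi),
\]
so its residue is $I-\Pi$. In \eqref{eq:realization} we can take $\psi\in\CC^\perp$ and $\dot\psi=-\bL\psi+\tilde\xnet$. Then $\znet=\zeta-\psi$ and $\pnet=\bL\psi$. Using $Z=I$ in the previous proof, \eqref{eq:dissipation} reads
\[
\alpha\xnet^T\bL\xnet-2\tilde\xnet^T\psi+\psi^T\bL\psi+\theta\|\xnet-\vnet\|^2 .
\]
The first three terms add up to at least
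\[
\alpha\gamma\|\tilde\xnet\|^2-2\|\tilde\xnet\|\|\psi\|+\gamma\|\psi\|^2 .
\]
So \eqref{eq:coercive} holds when $\alpha\gamma^2>1$, and the rest of that proof is unchanged. \qed
\end{pf*}

For $\theta=0$, the dynamics \eqref{eq:three} has three states and range one. By Corollary~\ref{co:two}, three is the least number of states with which protocols of bounded range can solve all strictly concave-convex games on every digraph.

\begin{remark}\longthmtitle{Other engagement graphs and non-zero-sum games}\label{re:general}
{\rm The proof of Theorem~\ref{th:sufficiency}(i) uses only \eqref{eq:nash} and the maximal monotonicity of $\FF$ on a closed domain, together with strictness when $\theta=0$. It therefore covers networks of different sizes and any engagement graph for which the game can be lifted in the sense of \citep{GC:13}. With $\theta=1$, it also covers non-zero-sum games whose lifted pseudo-gradient has these properties.} \oprocend
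\end{remark}

\section{Impossibility of topology-independent gains}\label{sec:universal}

The gain in Corollary~\ref{co:three} does not depend on the payoffs, but it does depend on the graphs. We show that no increase in the order of the protocol can remove this dependence, even for the simplest games.

Let $\mathfrak{G}$ be the family of circulant digraphs on $\mathbb{Z}_N$, with $N$ prime, in which vertex $i$ is joined with unit weight to three distinct vertices $i+j$, $i+k$, $i-k$, all different from $i$. The \emph{scalar game} $(a,b,c)$ is \eqref{eq:quadratic} with $d_1=d_2=1$ and $E_i=b$ for all $i$.

\begin{theorem}\longthmtitle{No protocol works on all digraphs}\label{th:universal}
Fix two protocols and $0<\mu<K$. Suppose that they solve the scalar games $(a,0,c)$, for all $a,c\in[\mu,K]$, on every pair of digraphs in $\mathfrak{G}$ of equal size. Then, for all $a,c\in[\mu,K]$ and every $b\ne0$, there is a pair of digraphs in $\mathfrak{G}$ on which they do not solve the scalar game $(a,b,c)$.
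\end{theorem}
\begin{pf*}{Proof.}
Let $\Omega=\{\lambda \mid (\im\lambda)^2<\re\lambda<1\}$. If $\Lambda\in\RHP$, then $\tau\Lambda\in\Omega$ for small $\tau>0$.

The vector $(e^{2\pi\ii l/N})_{l\in\mathbb{Z}_N}$ is an eigenvector of every Laplacian in $\mathfrak{G}$ of size $N$, with eigenvalue
\[
\big(1-e^{2\pi\ii j/N}\big)+\big(2-2\cos(2\pi k/N)\big).
\]
Every $\lambda\in\Omega$ can be written as $(1-e^{\ii\phi})+(2-2\cos\phi')$. Indeed, choose $|\phi|<\pi/2$ with $\sin\phi=-\im\lambda$, and note that $1-\cos\phi\le\sin^2\phi<\re\lambda$. So, for large $N$, any two points of $\Omega$ are approximated as closely as we wish by the eigenvalues $\lambda_1,\lambda_2$ of two digraphs in $\mathfrak{G}$ on this common eigenvector.

We first extract the behavior of each protocol near $(s,\lambda)=(0,0)$. Let $g=p/q$ be either transfer function, and put $Q_a=q+ap$. When $b=0$, the corresponding block of $\bH$ acts on an eigenvector as $p/Q_a$. By Lemma~\ref{le:tests}(i), as $s\downarrow0$ we have $q(s,0)/p(s,0)\to0$, and $g(s,\lambda)\to0$ for $\lambda$ in a dense subset of $\Omega$.

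Hence $p(0,\cdot)\equiv0$ and, by coprimality, $q(0,\cdot)\not\equiv0$. Let $j_0\ge1$ be the order of vanishing of $p(\cdot,0)$ at $0$. Then $q(\cdot,0)$ vanishes to a higher order. In particular, $q(0,\cdot)$ vanishes at $0$ to some order $k_0\ge1$. For every $a>0$, the polynomials $Q_a(\cdot,0)$ and $Q_a(0,\cdot)$ vanish to orders $j_0$ and $k_0$, respectively.

For $a\in[\mu,K]$, the polynomial $Q_a$ has no zero in $\RHP\times\Omega$ near the origin. Otherwise, by Hurwitz's theorem, $Q_a(\cdot,\lambda)$ would have a zero in $\RHP$ for infinitely many eigenvalues $\lambda$ of digraphs in $\mathfrak{G}$. Since $p$ and $q$ have only finitely many common zeros, one of these zeros would be a pole of $p/Q_a$, contradicting Lemma~\ref{le:tests}(i).

Lemma~\ref{le:newton} now shows that $j_0=k_0$ and that $Q_a$ has no monomial of degree less than $k_0$. This holds for more than one value of $a$, so neither $p$ nor $q$ has such a monomial.

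Let $\hat p(z)$ and $\hat q(z)$ be the homogeneous parts of degree $k_0$ of $p$ and $q$, evaluated at $(s,\lambda)=(1,z)$. Then
\[
\deg\hat p<\deg\hat q=k_0,\qquad\hat q(0)=0\ne\hat p(0).
\]
By Lemma~\ref{le:newton}, all roots of $\hat q+a\hat p$ are real and negative. By Lemma~\ref{le:halfplane}, the function $\Theta=\hat q/\hat p$ takes every value of the open upper half-plane at some point of that half-plane where $\hat p\ne0$.

Now fix $a,c\in[\mu,K]$ and $b\ne0$. Let $\Theta_1,\Theta_2$ be the functions just constructed for the two protocols. Choose $z_1,z_2$ in the open upper half-plane with
\[
\Theta_1(z_1)=-a+\ii|b|,\qquad\Theta_2(z_2)=-c+\ii|b| .
\]
Take $S_0=e^{-\ii\phi}$, with $\phi<\pi/2$ so close to $\pi/2$ that $\Lambda_\ell=z_\ell S_0$ lies in $\RHP$ for $\ell=1,2$.

As in \eqref{eq:Delta}, on a common eigenvector the off-diagonal entries of $\bH$ are $\pm b/\Delta$, where now
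\[
\Delta(s,\lambda_1,\lambda_2)=\Big(\frac1{g_1(s,\lambda_1)}+a\Big)\Big(\frac1{g_2(s,\lambda_2)}+c\Big)+b^2 .
\]
As $\tau\to0$, the function $S\mapsto\Delta(\tau S,\tau\Lambda_1,\tau\Lambda_2)$ converges, uniformly near $S_0$, to
\[
\big(\Theta_1(\Lambda_1/S)+a\big)\big(\Theta_2(\Lambda_2/S)+c\big)+b^2 .
\]
This rational function vanishes at $S_0\in\RHP$. It is not identically zero, since it tends to $ac+b^2$ as $S\to\infty$.

By Hurwitz's theorem, $\Delta(\cdot,\tau\Lambda_1,\tau\Lambda_2)$ has a zero in $\RHP$ for small $\tau$. The zero persists when the points $\tau\Lambda_\ell\in\Omega$ are replaced by nearby eigenvalues of two digraphs in $\mathfrak{G}$. It is a pole of $\bH$, and Lemma~\ref{le:tests}(i) completes the proof. \qed
\end{pf*}

\begin{remark}\longthmtitle{Both coupling and direction are needed}
{\rm On undirected graphs, \eqref{eq:GC} has a symmetric residue and no stable part. Then \eqref{eq:coercive} holds for every $\alpha>0$, so one gain works for all such graphs.

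On digraphs, the hypothesis of Theorem~\ref{th:universal} is met by
\[
\dot x=-z-u,\qquad\dot z=\varepsilon\Lap x,\qquad z(0)=0,
\]
with $0<6\varepsilon\le\mu^2$. For $b=0$ and an eigenvalue $\lambda\ne0$, the poles satisfy $F(s)=\varepsilon(3-\lambda)$, where $F(s)=s^2+as+3\varepsilon$ and $|3-\lambda|\le3$. On the imaginary axis,
\[
|F(\ii t)|^2=9\varepsilon^2+(a^2-6\varepsilon)t^2+t^4 .
\]
The maximum principle, applied to $1/F$, gives $|F(s)|>3\varepsilon$ for $\re s\ge0$, $s\ne0$. Since $s=0$ is a root only for $\lambda=0$, all these poles are stable. The average mode has its pole at $-a$.} \oprocend
\end{remark}

\section{Conclusions and future work}\label{sec:conclusions}

For linear time-invariant protocols, we have identified what zero-sum games demand of a directed network beyond what optimization demands. The low-frequency response of each network must be reciprocal. The standard protocols are not reciprocal on any digraph that is not undirected, and in general no protocol with two states can be. One additional state restores reciprocity, and with it convergence for nonsmooth and constrained games, under a gain condition that involves only the graphs. That dependence on the graphs cannot be removed at any finite order.

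Several questions remain open. We do not know whether the fourth state is needed for games that are not strictly concave-convex. The necessary condition has been proved for one gradient evaluation per step and for weight-balanced digraphs, and its form for extragradient schemes and unbalanced digraphs is still to be found. It would also be useful to have a quantitative version of Theorem~\ref{th:universal}, relating the order of a protocol and its speed to the largest network that it can stabilize.

\appendix

\section{Appendix}\label{sec:appendix}

The first lemma is a local form of known facts on polynomials with the half-plane property \citep{COSW:04,GK:15}. We include the proof because our zero-free region is smaller than a product of half-planes.

\begin{lemma}\longthmtitle{Lowest-order part of a stable polynomial}\label{le:newton}
Let $Q(s,\lambda)$ be a polynomial with no zero in $\RHP\times\Omega$ near the origin. Suppose that $Q(\cdot,0)$ and $Q(0,\cdot)$ vanish at $0$ to finite orders $j_0\ge1$ and $k_0\ge1$. Then $j_0=k_0$, and $Q$ has no monomial of degree less than $k_0$. Moreover, its homogeneous part of degree $k_0$ is a nonzero multiple of $\prod_{i=1}^{k_0}(\lambda-\rho_is)$, with all $\rho_i<0$.
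\end{lemma}
\begin{pf*}{Proof.}
The Newton polygon of $Q$ joins the exponents $(j_0,0)$ and $(0,k_0)$. Take one of its edges, with normal $(u,v)$ given by coprime positive integers. As $\tau\downarrow0$, a suitable power of $\tau$ times $Q(\tau^uS,\tau^v\Lambda)$ converges locally uniformly to the sum of the monomials on that edge. This sum is a monomial times a nonempty product
\[
\prod_i(\Lambda^u-\rho_iS^v),\qquad\rho_i\ne0 .
\]
Every compact subset of $\RHP\times\RHP$ is mapped into the zero-free region of $Q$ when $\tau$ is small. By Hurwitz's theorem, the product has no zero in $\RHP\times\RHP$.

On this set, $\Lambda^u/S^v$ takes every nonzero value that has an argument in $(-(u+v)\pi/2,(u+v)\pi/2)$. Hence $u=v=1$ and every $\rho_i$ is real and negative. The polygon therefore consists of a single edge, of slope $-1$, and the claims follow. \qed
\end{pf*}

\begin{lemma}\longthmtitle{Values in the upper half-plane}\label{le:halfplane}
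Let $\hat p,\hat q$ be real polynomials with $\deg\hat p<\deg\hat q$ and $\hat q(0)=0\ne\hat p(0)$. Suppose that, for some $a>0$, all roots of $\hat q+a\hat p$ are real and negative. Then, for every $w_0$ with $\im w_0>0$, there is $z$ with $\im z>0$, $\hat p(z)\ne0$, and $\hat q(z)=w_0\hat p(z)$.
\end{lemma}
\begin{pf*}{Proof.}
Common roots of $\hat p$ and $\hat q$ are real and negative. After cancelling them, we may assume that the polynomials are coprime.

Let $w$ move along the segment from $-a$ to $w_0$. The leading coefficient of $\hat q-w\hat p$ does not depend on $w$, so its roots $z_i(w)$ can be chosen continuously. They are negative at $w=-a$. For $w$ not real they are not real, because $\hat p$ and $\hat q$ are real and coprime. Hence the principal arguments $\arg(-z_i(w))$ are continuous along the segment, and they start at zero.

The product $\prod_i(-z_i(w))$ is a fixed real multiple of $-w$, and it is positive at $w=-a$. By continuity,
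\[
\sum_i\arg(-z_i(w_0))=\arg(-w_0)<0 .
\]
So some $z_i(w_0)$ has positive imaginary part. By coprimality, $\hat p$ does not vanish there. \qed
\end{pf*}

\end{document}
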